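# Conditional McKean–Vlasov control: a global maximum principle, and existence without convexity in the law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study McKean–Vlasov control with hard killing in the weak formulation of Carmona, Tangpi and Zhang. We prove that an optimal control minimizes the Hamiltonian globally. The action set is any Borel set, the coefficients are only measurable in the state and the action, and the control need not be BMO. For coercive costs we show that every optimal control is BMO, and we prove existence with a law-dependent drift and no convexity in the law. A lower bound on the survival probability then gives an optimal control for Lions' conditional exit problem with unbounded controls and no penalty on extinction.

## 1. The problem and known results

Let $W$ be a $d$-dimensional Brownian motion under $P$, and let $\xi$ be an independent random variable with values in an open set $\mathcal D\subset\mathbb R^d$. They generate the augmented filtration $(\mathcal F_t)_{t\le T}$. Let $X$ be the strong solution of $dX_t=\sigma(t,X_{\cdot\wedge t})dW_t$, $X_0=\xi$. Let $\tau$ be its exit time from $\mathcal D$, with $\tau=\infty$ if there is no exit by time $T$. Assume $P(T<\tau)>0$. For a probability $Q$ with $Q(T<\tau)>0$, put
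$$m_t(Q)=\big(\mathcal L_Q(X_{\cdot\wedge t}\mid t<\tau),\ Q(t<\tau)\big).$$

The action set $A$ is a nonempty Borel subset of a Euclidean space. The data are Borel functions $\beta(t,x,a,m)\in\mathbb R^d$, $f(t,x,a,m)$ and $g(x,m)$, where $x$ is a path and $m=(\mu,p)$ with $p\in(0,1]$. We write
$$\beta_t(a,m)=1_{t<\tau}\beta(t,X_{\cdot\wedge t},a,m),\qquad f_t(a,m)=1_{t<\tau}f(t,X_{\cdot\wedge t},a,m),\qquad g(m)=1_{T<\tau}g(X,m).$$
The Hamiltonian is $h=f+\beta\cdot z$, and $h_t$ is defined like $f_t$.

A control is a progressive process that is $A$-valued before $\tau$ and zero afterwards. It is *admissible* if there is $P^\alpha\sim P$ with
$$\frac{dP^\alpha}{dP}=\mathcal E\Big(\int\beta_t(\alpha_t,m^\alpha_t)\,dW_t\Big)_T,\qquad m^\alpha_t=m_t(P^\alpha),$$
under which
$$\Xi^\alpha=\int_0^T\big(|\alpha_t|^2+|f_t(\alpha_t,m_t^\alpha)|\big)dt+|g(m^\alpha_T)|$$
is integrable. Under our hypotheses $P^\alpha$ is unique (Lemma 2). We write $W^\alpha$ for its Girsanov Brownian motion. The problem is to minimize
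$$J(\alpha)=E^\alpha\Big[\int_0^Tf_t(\alpha_t,m^\alpha_t)\,dt+g(m^\alpha_T)\Big].$$
A control is *BMO* if $E^P[\int_t^T|\alpha_r|^2dr\mid\mathcal F_t]$ is uniformly bounded.

**Known results.** The best results I know in this setting are those of Carmona, Tangpi and Zhang [CTZ].

* Their Theorem 2.6 assumes that $A$ is closed and convex, the data are $C^1$ in $a$, the optimal control is BMO, and the uncontrolled costs have all moments. It gives the first-order condition $h_a\cdot(a-\alpha_t)\ge0$. Minimization of $h$ follows only if $h$ is convex in $a$.
* Their Theorem 2.12 gives a BMO optimal control. It assumes that the drift is affine in $a$ and independent of $m$, that $f$ is separable, and that the costs are convex in the subprobability $p\mu$.
* They leave open the relaxation of this convexity (§1.1), the solvability of the adjoint equation under less integrability (§4.2.2), and the existence of non-BMO solutions of the optimality system (Remark 2.13(ii)).

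Global maximum principles in the strong formulation [BLM, SS] allow controlled volatility. They need second-order smoothness in the state, which excludes hard killing. Höfer and Soner [HöS] show that minimizers are mean field equilibria for Borel action sets. They need the value to be invariant under enlargement of the probability space, and a law-dependent drift must be invertible in the action. Recent existence results concern equilibria [HoS], convex law penalties [OP], or transport problems under continuity assumptions [HT].

For Lions' problem, Achdou, Laurière and Lions [ALL] prove existence among feedback controls with a fixed bound. Their passage to unbounded controls uses a logarithmic penalty on the survival probability. Remark 3.4 of [CTZ] also requires bounded actions or this penalty. Carmona and Lacker [CL] prove that the open-loop and Markovian infima agree.

## 2. Results

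Below, $L$ and $\kappa$ are positive constants and $M:(0,1]\to(0,\infty)$ is nonincreasing. We write $\|\cdot\|$ for the total variation norm and $|m-m'|=\|\mu-\mu'\|+|p-p'|$.

**Hypothesis (D).** Each $\varphi\in\{\beta,f,g\}$ has Borel derivatives $\varphi_\mu(m,\tilde x)$ and $\varphi_p(m)$, where we suppress $(t,x,a)$. They are continuous in $m$ when all other arguments are fixed, and $\int\varphi_\mu(m,\cdot)\,d\mu=0$. With $m^r=(1-r)m+rm'$,
$$\varphi(m')-\varphi(m)=\int_0^1\Big[\int\varphi_\mu(m^r,\cdot)\,d(\mu'-\mu)+\varphi_p(m^r)(p'-p)\Big]dr.$$
Moreover $\|\varphi_\mu(m,\cdot)\|_{L^2(\mu)}+|\varphi_p(m)|\le C_\varphi$, where $C_\beta=L$, $C_f=M(p)(1+|a|^2)$ and $C_g=M(p)$.

Let $\Theta_t=(t,X_{\cdot\wedge t},\alpha_t,m^\alpha_t)$, and let tildes denote independent copies. The adjoint equation of [CTZ] is
$$Y_t=g(m^\alpha_T)+k^g+\int_t^T\big(f_r(\alpha_r,m^\alpha_r)+k_r[Z]\big)dr-\int_t^TZ_r\,dW^\alpha_r,\tag{1}$$
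where
$$k_t[Z]=1_{t<\tau}\Big(\tilde E^\alpha\big[h_\mu(\tilde\Theta_t,\tilde Z_t,X_{\cdot\wedge t})\mid t<\tilde\tau\big]+E^\alpha\big[1_{t<\tau}h_p(\Theta_t,Z_t)\big]\Big),$$
and $k^g$ is the same expression at time $T$ with $g$ in place of $h$.

**Theorem A (global maximum principle).** Assume (D). Let $\alpha$ be admissible with $\Xi^\alpha\in L^q(P^\alpha)$ for some $q\in(1,2]$. Then (1) has a unique solution with $E^\alpha(\int_0^T|Z|^2dt)^{q/2}<\infty$. If $J(\alpha)\le J(\gamma)$ for all admissible $\gamma$ with $\gamma-\alpha$ bounded, then
$$h_t(\alpha_t,m^\alpha_t,Z_t)=\min_{a\in A}h_t(a,m^\alpha_t,Z_t)\qquad dt\otimes P\text{-a.e. on }\{t<\tau\}.\tag{2}$$

**Theorem A contains Theorem 2.6 of [CTZ].** Under their assumptions a BMO control has $\Xi^\alpha\in L^2(P^\alpha)$, its bounded perturbations are BMO, and (2) implies their first-order condition.

Their Assumptions 2.2 and 2.4 also imply (D). Only the $L^2$ bound on $\beta_\mu$ is not explicit there. To obtain it, let
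$$S_n=\{\tilde x:\ |\beta_\mu(\mu',p,\tilde x)|\le n\text{ for all }\mu'\ll\mu\text{ with }\|\mu'-\mu\|<1/n\}.$$
These sets exhaust path space by continuity. Take $\psi$ bounded, centred and supported in $S_n$. Their Le Cam–Lipschitz bound, applied to $(1+r\psi)\mu$ as $r\to0$, gives $|\int\beta_\mu\psi\,d\mu|\le L\|\psi\|_{L^2(\mu)}$. Duality and $n\to\infty$ give the bound.

Continuity at each fixed $\tilde x$ is how their assumption is used in their Proposition 4.3. Example 1 shows that it cannot be weakened to continuity in $L^2$.

The next theorem uses no derivatives.

**Hypothesis (G).** We have $0\in A$ and
$$|\beta|\le L(1+|a|),\qquad \kappa|a|^2-M(p)\le f\le M(p)(1+|a|^2),\qquad |g|\le M(p).$$
When $m$ is replaced by $m'$, the functions $\beta,f,g$ change by at most $|m-m'|$ times $L$, $M(p\wedge p')(1+|a|^2)$ and $M(p\wedge p')$, respectively.

**Hypothesis (F).** The set $A$ is closed. For fixed $(t,x)$, $\beta$ is continuous and $f,g$ are lower semicontinuous along sequences with $a_n\to a$, $p_n\to p>0$ and $\mu_n\to\mu$ setwise. For each $(t,x,m)$, the set
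$$\{(\beta(t,x,a,m),r):a\in A,\ r\ge f(t,x,a,m)\}$$
is convex.

The last condition is the usual Filippov condition. It concerns only the action variable.

**Theorem B.** Assume (G).

1. Every optimal control $\alpha$ is BMO and has $\Xi^\alpha\in L^2(P^\alpha)$. Hence it satisfies (2) if (D) holds.
2. Under (F), an optimal control exists if and only if some minimizing sequence satisfies $\inf_nP^{\alpha^n}(T<\tau)>0$.

The condition in part 2 is automatic if $A$ is bounded or $\mathcal D=\mathbb R^d$. The next theorem verifies it for conditional costs.

**Theorem C (Lions' problem).** Let $\sigma$ be bounded and uniformly elliptic, and let $|\beta|\le L(1+|a|)$. Suppose $\mathcal D=\{\zeta>0\}$ with $\zeta\in C_b^2(\mathbb R^d)$ and $\inf_{\mathcal D}(\zeta+|\nabla\zeta|)>0$. This includes bounded $C^2$ domains and half-spaces. Then there is $c$ such that every admissible $\alpha$ satisfies
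$$P^\alpha(T<\tau)\ge\exp\Big(-c-c\int_0^TE^\alpha\big[|\alpha_t|^2\mid t<\tau\big]dt\Big).\tag{3}$$
If $(\beta,\check f,\check g)$ satisfies (F), and (G) with constant $M$, then
$$J(\alpha)=\int_0^TE^\alpha[\check f(\Theta_t)\mid t<\tau]\,dt+E^\alpha[\check g(X,m_T^\alpha)\mid T<\tau]$$
has a minimizer, and every minimizer is BMO.

Lions' original data are $A=\mathbb R^d$, $\sigma=I$, $\beta=a$, $\check f=\frac12|a|^2+F(x_t)$ and $\check g=G(x_T)$, with $F,G$ bounded Borel. Thus the weak formulation of his problem has an optimal control, and every optimal control satisfies $\alpha_t=-P^\alpha(t<\tau)Z_t$.

Finally, Example 2 answers Remark 2.13(ii) of [CTZ]: the system (1)–(2) can have non-BMO, non-optimal solutions under all their convexity assumptions.

## 3. Preliminaries

We use martingale representation under equivalent measures [JS, III.5.24] and the von Neumann–Aumann measurable selection theorem. We also use two facts about a continuous BMO martingale $N$ [K, Theorems 3.1 and 3.6].

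* **(K1)** There are $r>1$ and $c$, depending only on a bound for $\|N\|_{BMO}$, such that $E[\mathcal E(N)_T^r]\le c$.
* **(K2)** The Girsanov transform for the density $\mathcal E(N)_T$ maps BMO martingales to BMO martingales.

Fix $Q\sim P$ with density $\mathcal E(\int b\,dW)_T$ and Brownian motion $W^Q$. Write $E=E^Q$. For integrable $u\ge0$ with $E[u1_{T<\tau}]>0$, put $m_t(u)=m_t(uQ/Eu)$.

For probability densities, let
$$\mathsf d_t(u,v)=\big\|E[u|\mathcal F_t]^{1/2}-E[v|\mathcal F_t]^{1/2}\big\|_2,\qquad \mathsf d=\mathsf d_T.$$
This is the Hellinger distance on $\mathcal F_t$. It increases with $t$, and the $L^1$ distance on $\mathcal F_t$ lies between $\mathsf d_t^2$ and $2\mathsf d_t$. Its square is jointly convex and is at most the relative entropy. So if $u,v$ are the stochastic exponentials of bounded integrands $\delta,\delta'$ against $W^Q$, then
$$\mathsf d_t(u,v)^2\le\tfrac12E\Big[u\int_0^t|\delta_r-\delta'_r|^2dr\Big].\tag{4}$$

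For $u^r=(1-r)u+rv$, Cauchy–Schwarz gives
$$E|\psi(v-u)|\le\sqrt{\tfrac{2}{r\wedge(1-r)}}\ E[u^r|\psi|^2]^{1/2}\,\|\sqrt u-\sqrt v\|_2.\tag{5}$$
The first factor has integral $4$ over $(0,1)$. The inequality holds for any dominating measure. Hence under (D) each $\varphi$ is continuous in $m$, and the oscillation of $\beta$ in $m$ is at most $7L$. Under (G) it is at most $3L$.

**Lemma 1.** Assume (D). Fix $t$ and all arguments of $\varphi$ other than $m$. With $m=m_t(u)=(\mu,p)$, define the random variable
$$\nabla\varphi(u)=\frac1{Eu}\Big[1_{t<\tau}\Big(\frac{\varphi_\mu(m,X_{\cdot\wedge t})}{p}+\varphi_p(m)\Big)-p\,\varphi_p(m)\Big].$$
At each sample point it is continuous in $u\in L^1$, and
$$\varphi(m_t(v))-\varphi(m_t(u))=\int_0^1E[\nabla\varphi(u^r)(v-u)]\,dr,\qquad E[u|\nabla\varphi(u)|^2]\le\frac{C_\varphi^2}{E[u1_{t<\tau}]}.\tag{6}$$

*Proof.* Continuity follows from (D). Since $\varphi_\mu$ is centred,
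$$E[u|\nabla\varphi(u)|^2]=(Eu)^{-1}\big(p^{-1}\|\varphi_\mu\|^2_{L^2(\mu)}+p(1-p)|\varphi_p|^2\big),$$
which gives the bound.

Let $\mu,\mu'$ be the conditional laws for $u,v$, and let $\mu^s=(1-s)\mu+s\mu'$. By the $L^2$ bound and Vitali's theorem, $\int\varphi_\mu(\mu^s,p,\cdot)\,d(\mu'-\mu)$ is continuous in $(s,p)\in(0,1)\times(0,1]$. Thus $\varphi(\mu^s,p)$ is $C^1$ there, and it is continuous up to $s=0,1$. Apply the chain rule along
$$s(r)=\frac{rE[v1_{t<\tau}]}{E[u^r1_{t<\tau}]},\qquad p(r)=\frac{E[u^r1_{t<\tau}]}{Eu^r}.\qquad\square$$

By (5) and (6), on probability densities whose survival probability is bounded below,
$$|\varphi(m_t(u))-\varphi(m_t(v))|\le c\,C_\varphi\,\mathsf d_t(u,v),\tag{7}$$
with $C_\varphi$ evaluated at that lower bound. Under (G), (7) follows instead from
$$|m_t(Q')-m_t(Q'')|\le 3\,\|Q'-Q''\|_{\mathcal F_t}\,/\,Q'(t<\tau).\tag{8}$$

**Lemma 2.** Assume (D) or (G), and fix $N$. For controls $\gamma$ with $\sup_m|\beta_t(\gamma_t,m)-b_t|\le N$, put
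$$\delta^\gamma_t[u]=\beta_t(\gamma_t,m_t(u))-b_t,\qquad D^\gamma[u]=\mathcal E\Big(\int\delta^\gamma[u]\,dW^Q\Big)_T.$$
Let $\mathcal U$ be the set of probability densities with $E[u1_{T<\tau}]\ge e^{-N^2T}Q(T<\tau)^2$. Any finite convex combination $\Psi$ of the maps $D^\gamma$ has a unique fixed point $u^*$. It lies in $\mathcal U$, and
$$\mathsf d(u^*,v)\le c\,\mathsf d(\Psi v,v)\qquad(v\in\mathcal U),\tag{9}$$
with $c$ independent of $\Psi$.

*Proof.* The variables $D=D^\gamma[u]$ have uniformly bounded moments of every real order, and $E[1/D]\le e^{N^2T}$. Since $Q(T<\tau)^2\le E[D1_{T<\tau}]\,E[1/D]$, the map $\Psi$ takes values in the complete metric space $(\mathcal U,\mathsf d)$. By (4), (7) and joint convexity,
$$\mathsf d_t(\Psi u,\Psi v)^2\le c\int_0^t\mathsf d_r(u,v)^2dr.$$
So an iterate of $\Psi$ is a contraction. Also
$$\mathsf d_t(u^*,v)^2\le2c\int_0^t\mathsf d_r(u^*,v)^2dr+2\,\mathsf d(\Psi v,v)^2,$$
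and Gronwall's lemma gives (9). ∎

We write $u^\gamma$ for the fixed point of $D^\gamma$, so that $P^\gamma=u^\gamma Q$.

## 4. A nonlinear Lyapunov theorem

A spike variation of duration $\varepsilon$ moves the law by order $\sqrt\varepsilon$ in total variation, so one derivative does not control the remainder. Following [HöS], we instead switch to another control with probability $\varepsilon$. However, our filtration contains no independent coin, and we assume no weak continuity in the law. The next lemma replaces the coin by an event already in the filtration. Its use of Ekeland's principle is modelled on the theory of smooth bump functions [EL].

**Lemma 3.** Let $(\Omega,\mathcal F,Q)$ be a probability space with separable $L^1$, and let $\mathcal G\subset\mathcal F$ be an atomless $\sigma$-field. Let $(S,\lambda)$ be a probability space. Let $\mathcal K$ be the set of $[0,1]$-valued random variables, with the $L^1$ metric.

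Let $\Phi:S\times\mathcal K\to\mathbb R^l$ be measurable in $y\in S$ and, for each $y$, uniformly continuous on $\mathcal K$. Suppose
$$\Phi(y,\vartheta')-\Phi(y,\vartheta)=\int_0^1E\big[\chi(y,(1-r)\vartheta+r\vartheta',\cdot)\,(\vartheta'-\vartheta)\big]dr,$$
where $\chi(y,\vartheta,\omega)$ is measurable in $(y,\omega)$ and continuous in $\vartheta$. Then for each constant $\varepsilon\in(0,1)$ there are $B_j\in\mathcal G$ such that
$$\Phi(\cdot,1_{B_j})\to\Phi(\cdot,\varepsilon)\quad\text{in }\lambda\text{-measure}.$$

*Proof.* Put $\Lambda=\lambda\otimes Q$. Consider pairs $(\theta,\vartheta)$, where $\theta:\Omega\to\{0,\varepsilon,1\}$ is $\mathcal G$-measurable and $\vartheta$ is measurable on $S\times\Omega$ with $\vartheta(y,\omega)\in\{\varepsilon,\theta(\omega)\}$. Modulo null sets, these pairs form a complete metric space for the distance $Q(\theta\ne\theta')+\Lambda(\vartheta\ne\vartheta')$.

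Write $\vartheta_y=\vartheta(y,\cdot)$. For $\eta>0$, define the continuous functional
$$I(\theta,\vartheta)=\eta\,Q(\theta=\varepsilon)+\Lambda(\vartheta\ne\theta)+\int_S1\wedge|\Phi(y,\vartheta_y)-\Phi(y,\varepsilon)|\,\lambda(dy).$$
We have $I(\varepsilon,\varepsilon)=\eta$. Ekeland's principle gives a pair $(\theta,\vartheta)$ with $I\le\eta$ such that moving to any other pair lowers $I$ by at most $\eta/4$ times the distance moved.

*We claim that $Q(\theta=\varepsilon)=0$.* Suppose not. Let $\Gamma_r$ be the set of $(y,\omega)$ such that $|\chi(y,\vartheta_y,\omega)|\le1/r$ and
$$|\chi(y,\vartheta',\omega)-\chi(y,\vartheta_y,\omega)|\le\eta/8\quad\text{whenever }\|\vartheta'-\vartheta_y\|_1<r.$$
By separability and continuity, $\Gamma_r$ is measurable and increases to $S\times\Omega$ as $r\downarrow0$. Fix $r$ such that $\Gamma=\Gamma_r$ satisfies $\Lambda(\Gamma^c)<\frac\eta8Q(\theta=\varepsilon)$.

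Partition $\{\theta=\varepsilon\}$ into finitely many $\mathcal G$-sets with probabilities in $(0,r)$. One of them, $U$, satisfies
$$\Lambda\big(\Gamma^c\cap(S\times U)\big)\le\tfrac\eta8Q(U).$$
There are $\mathcal G$-sets $U_n\subset U$ with $1_{U_n}\to\varepsilon1_U$ weakly-$*$ in $L^\infty(\mathcal F)$. To find $U_n$, apply Lyapunov's convexity theorem to the $\mathcal G$-conditional expectations of the first $n$ terms of a dense sequence in $L^1$.

Let $\theta^n=1_{U_n}$ on $U$ and $\theta^n=\theta$ elsewhere. Let $\vartheta^n=\theta^n$ on $\Gamma\cap(S\times U)$ and $\vartheta^n=\vartheta$ elsewhere. Since $\vartheta=\varepsilon$ on $S\times U$, this is an allowed pair. Its distance from $(\theta,\vartheta)$ is at most $2Q(U)$. As $Q(U)<r$,
$$|\Phi(y,\vartheta^n_y)-\Phi(y,\vartheta_y)|\le\big|E\big[\chi(y,\vartheta_y,\cdot)1_\Gamma(y,\cdot)(1_{U_n}-\varepsilon1_U)\big]\big|+\tfrac\eta8Q(U).$$
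The first term on the right is at most $1/r$ and tends to $0$ for every $y$. Therefore
$$\limsup_nI(\theta^n,\vartheta^n)-I(\theta,\vartheta)\le\big(-\eta+\tfrac\eta8+\tfrac\eta8\big)Q(U)<-\tfrac\eta4\cdot2Q(U).$$
This contradicts the choice of $(\theta,\vartheta)$ and proves the claim.

Now take $\eta=1/j$. We obtain pairs $(1_{B_j},\vartheta^j)$ such that $\Phi(y,\vartheta^j_y)\to\Phi(y,\varepsilon)$ and $\|\vartheta^j_y-1_{B_j}\|_1\to0$ in $\lambda$-measure. Pass to a subsequence along which both limits hold almost everywhere, and use the uniform continuity of $\Phi(y,\cdot)$. ∎

## 5. Proof of Theorem A

Take $Q=P^\alpha$ in Section 3, so that $m_t(1)=m^\alpha_t$. Write $\Xi=\Xi^\alpha$ and
$$C^\gamma[u]=\int_0^Tf_t(\gamma_t,m_t(u))\,dt+g(m_T(u)),\qquad C=C^\alpha[1]\in L^q.$$

**Step 1: the adjoint equation.** Minkowski's integral inequality and (D) give $k^g\in L^2$ and
$$\|k_t[z]\|_2\le cE[1+|\alpha_t|^2+|z_t|],\qquad\|k_t[z]-k_t[z']\|_2\le cE|z_t-z'_t|.$$
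For progressive $z\in L^1(dt\otimes Q)$, let $\mathcal Rz$ be the integrand in the $W^Q$-martingale representation of $C+k^g+\int_0^Tk_t[z]\,dt\in L^q$. The Doob and Burkholder–Davis–Gundy inequalities give $E(\int|\mathcal Rz|^2dt)^{q/2}<\infty$. In particular $\mathcal Rz\in L^1(dt\otimes Q)$. Solutions of (1) in the stated class correspond exactly to fixed points of $\mathcal R$.

The restriction of $\mathcal Rz$ to $[t_1,T]$ depends only on the restriction of $z$ to $[t_1,T]$. If $z=z'$ on $[t_2,T]$, the Itô isometry gives
$$E\int_{t_1}^{t_2}|\mathcal Rz-\mathcal Rz'|\,dt\le\sqrt{t_2-t_1}\,\Big\|\int_{t_1}^{t_2}(k_t[z]-k_t[z'])\,dt\Big\|_2\le c\sqrt{t_2-t_1}\,E\int_{t_1}^{t_2}|z-z'|\,dt.$$
The contraction principle, applied backwards on finitely many short intervals, gives a unique fixed point $Z$. With $K=k^g+\int_0^Tk_t[Z]\,dt\in L^2$, we have
$$C+K=Y_0+\int_0^TZ\,dW^Q.\tag{10}$$

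**Step 2: a competitor.** Suppose (2) fails. Measurable selection gives a control $\alpha'$ such that
$$\Delta h_t:=h_t(\alpha'_t,m_t^\alpha,Z_t)-h_t(\alpha_t,m_t^\alpha,Z_t)\le0,$$
with strict inequality on a set of positive measure. By resetting $\alpha'$ to $\alpha$ where necessary, we keep these properties and arrange the following for some $s>0$ and $n<\infty$:

* $\alpha'=\alpha$ on $[0,s]$;
* where $\alpha'\ne\alpha$, we have $|\alpha|,|\alpha'|\le n$, and the corresponding values of $\beta_t(\cdot,m^\alpha_t)$ and of $f_t(\cdot,m^\alpha_t)$ differ by at most $n$.

For $B\in\mathcal F_s$, the process $\alpha^B=1_B\alpha'+1_{B^c}\alpha$ is a control. Lemma 2 applies to all $\gamma=\alpha^B$ with $N=n+7L$. By (7), for $u,v\in\mathcal U$,
$$|C^\gamma[u]|\le c(1+\Xi),\qquad|C^\gamma[u]-C^\gamma[v]|\le c(1+\Xi)\,\mathsf d(u,v).\tag{11}$$
Similarly $\Xi^\gamma\le c(1+\Xi)$. Since $u^\gamma$ has all moments, $\gamma$ is admissible. Thus $J(\gamma)=E[u^\gamma C^\gamma[u^\gamma]]\ge J(\alpha)$.

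For $\varepsilon\in(0,1)$, let $u_\varepsilon$ be the fixed point of $(1-\varepsilon)D^\alpha+\varepsilon D^{\alpha'}$. Write $\delta^0,D^0,C^0$ for $\delta^\alpha,D^\alpha,C^\alpha$ evaluated at $u_\varepsilon$. Write $\delta^1,D^1,C^1$ for the same objects with $\alpha'$. Define the randomized cost
$$J_\varepsilon=E\big[(1-\varepsilon)D^0C^0+\varepsilon D^1C^1\big].$$

**Step 3: $J_\varepsilon\ge J(\alpha)$.** Fix $\varepsilon$. For $\vartheta\in\mathcal K$, put $u(\vartheta)=(1-\vartheta)D^0+\vartheta D^1$, so that $u(\varepsilon)=u_\varepsilon$.

We apply Lemma 3 with $\mathcal G=\mathcal F_s$, $S=[0,T]\times\Omega$ and $\lambda=T^{-1}dt\otimes Q$. The components of $\Phi((t,\omega),\vartheta)$ are:

* the values at $\omega$ of $\beta_t(a,m_t(u(\vartheta)))$ and $f_t(a,m_t(u(\vartheta)))$, for $a=\alpha_t$ and $a=\alpha'_t$;
* the value at $\omega$ of $g(m_T(u(\vartheta)))$;
* the number $E[\vartheta(D^1C^1-D^0C^0)]$.

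The last component is linear with an integrable kernel, so it satisfies the hypotheses. For the others, Lemma 1 supplies the kernel $\nabla\varphi(u(\vartheta))(D^1-D^0)$. Their uniform continuity follows from (5) and (6), because
$$0<D^0\wedge D^1\le u(\vartheta)\le D^0+D^1,\qquad\big\|\sqrt{u(\vartheta)}-\sqrt{u(\vartheta')}\big\|_2^2\le E\big[|\vartheta-\vartheta'|\,|D^1-D^0|\big].$$

Let $B_j$ be the resulting events. Put $\gamma_j=\alpha^{B_j}$ and $v_j=u(1_{B_j})$. Since $B_j\in\mathcal F_s$ and $\alpha'=\alpha$ on $[0,s]$, locality of the stochastic integral gives
$$v_j=D^{\gamma_j}[u_\varepsilon]\in\mathcal U.$$
The bounded processes $\delta^{\gamma_j}[v_j]-\delta^{\gamma_j}[u_\varepsilon]$ tend to $0$ in measure. By (4), $\mathsf d(D^{\gamma_j}[v_j],v_j)\to0$. By (9), $\mathsf d(u^{\gamma_j},v_j)\to0$.

Dominated convergence gives $C^{\gamma_j}[v_j]-C^{\gamma_j}[u_\varepsilon]\to0$ in $L^1$. Together with (11), this shows that
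$$u^{\gamma_j}C^{\gamma_j}[u^{\gamma_j}]-v_jC^{\gamma_j}[u_\varepsilon]\to0$$
in probability. The sequence is bounded in $L^{(1+q)/2}$, so it converges in $L^1$. Finally,
$$E\big[v_jC^{\gamma_j}[u_\varepsilon]\big]=E[D^0C^0]+E[1_{B_j}(D^1C^1-D^0C^0)]\to J_\varepsilon.$$
Hence $J_\varepsilon=\lim_jJ(\gamma_j)\ge J(\alpha)$.

**Step 4: the derivative of $J_\varepsilon$ at $0$.** Let $D'=D^{\alpha'}[1]$. Since $D^\alpha[1]=1$, (9) with $v=1$ gives
$$\mathsf d(u_\varepsilon,1)\le c\,\mathsf d\big(1+\varepsilon(D'-1),1\big)\le c\varepsilon.$$
So $|\delta^0|+|\delta^1-\delta^{\alpha'}[1]|\le c\varepsilon$. Consequently, in every $L^r$ with $r<\infty$,
$$D^0-1=O(\varepsilon),\qquad D^1\to D',\qquad u_\varepsilon-1=O(\varepsilon).$$

We have $E[u_\varepsilon|\mathcal F_0]=1$. Girsanov's theorem gives $E[D^i\int Z\,dW^Q]=E[D^i\int Z\cdot\delta^i\,dt]$; the local martingale involved is a true martingale because $E[D^i(\int|Z|^2dt)^{1/2}]<\infty$. Multiplying (10) by $u_\varepsilon-1$ and taking expectations therefore yields
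$$J_\varepsilon-J(\alpha)=-E[(u_\varepsilon-1)K]+(1-\varepsilon)E[D^0R^0]+\varepsilon E[D^1R^1],\tag{12}$$
where $R^i=C^i-C+\int_0^TZ\cdot\delta^i\,dt$.

By (11), $\|R^0\|_q=O(\varepsilon)$ and $R^1\to\int_0^T\Delta h\,dt$ in $L^q$. In particular, the middle term of (12) is $E[R^0]+O(\varepsilon^2)$. We show that
$$E[R^0]=E[(u_\varepsilon-1)K]+o(\varepsilon).\tag{13}$$

The variable $R^0$ is the increment of $\int_0^Th_t(\alpha_t,m_t(u),Z_t)\,dt+g(m_T(u))$ from $u=1$ to $u=u_\varepsilon$. Fix $(t,\omega)$, and let $\varphi=h_t(\alpha_t,\cdot,Z_t)(\omega)$ and $u^r=1+r(u_\varepsilon-1)$. Lemma 1 gives
$$\big|\varphi(m_t(u_\varepsilon))-\varphi(m_t(1))-E[\nabla\varphi(1)(u_\varepsilon-1)]\big|\le\|u_\varepsilon-1\|_4\int_0^1\|\nabla\varphi(u^r)-\nabla\varphi(1)\|_{4/3}\,dr.$$
Since $u^r\ge1-r$, (6) implies
$$\|\nabla\varphi(u^r)\|_2\le c(1-r)^{-1/2}\big(1+|\alpha_t(\omega)|^2+|Z_t(\omega)|\big).$$
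By pointwise continuity and Vitali's theorem, the $L^{4/3}$ norm tends to $0$ with $\varepsilon$. The displayed bound is integrable in $(r,t,\omega)$. So the error, integrated over $(t,\omega)$, is $o(\varepsilon)$.

Integrating $\nabla\varphi(1)$ over $\omega$ gives $k_t[Z]$ up to a deterministic constant. The constant does not contribute, since $E[u_\varepsilon-1]=0$. The terminal term is treated in the same way and gives $k^g$. This proves (13).

By (12) and (13),
$$\lim_{\varepsilon\downarrow0}\frac{J_\varepsilon-J(\alpha)}\varepsilon=E\Big[D'\int_0^T\Delta h_t\,dt\Big]<0.$$
This contradicts Step 3. ∎

## 6. Proof of Theorem B

Let $V^\alpha_t=E^\alpha[\int_t^T|\alpha_r|^2dr\mid\mathcal F_t]$, in its continuous version. We switch the control off when $V^\alpha$ reaches a level $\ell$. Per unit of probability affected, this saves order $\ell$, while the mean field feedback costs only order $\sqrt\ell$.

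**Lemma 4.** Assume (G). For all $p_0,e_0>0$ there is $K_0$ with the following property. Let $\alpha$ be admissible, with $P^\alpha(T<\tau)\ge p_0$ and $E^\alpha\int_0^T|\alpha|^2dt\le e_0$. Then either $V^\alpha\le K_0$, or there is an admissible $\gamma$ with
$$J(\gamma)<J(\alpha),\qquad V^\gamma\le K_0,\qquad P^\gamma(T<\tau)\ge p_0/2.$$

*Proof.* Constants $c$ depend on the data and on $p_0,e_0$, but not on $\alpha$ or on the level $\ell\ge1$. Put
$$\rho=\inf\{t:V^\alpha_t\ge\ell\},\qquad\pi=P^\alpha(\rho<\infty)\le e_0/\ell,\qquad\gamma_t=\alpha_t1_{t<\rho}.$$
For a flow $m$, write $C[m]=\int_0^Tf_t(\gamma_t,m_t)\,dt+g(m_T)$.

*Frozen flow.* Let $Q$ have density $\mathcal E(\int\beta_t(\gamma_t,m^\alpha_t)\,dW)_T$. This is a probability, because the integrand is that of $P^\alpha$ before $\rho$ and is bounded afterwards. It agrees with $P^\alpha$ on $\mathcal F_{\rho\wedge T}$, so $\|Q-P^\alpha\|\le2\pi$. Only the costs after $\rho$ differ, and (G) gives
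$$E^QC[m^\alpha]-J(\alpha)\le-\kappa E^\alpha[V^\alpha_\rho1_{\rho<\infty}]+c\pi\le(c-\kappa\ell)\pi.\tag{14}$$

Let $I_t=\int_t^T|\gamma|^2dr$. Then $E^Q[I_t|\mathcal F_t]\le1_{t<\rho}V_t^\alpha\le\ell$ and $E^QI_0\le e_0$. From $I_t^2=2\int_t^T|\gamma_r|^2I_r\,dr$ we obtain
$$E^Q[I_t^2|\mathcal F_t]\le2\ell^2,\qquad E^QI_0^2\le2\ell e_0.\tag{15}$$

*True flow.* Lemma 2, with reference measure $Q$ and $N=3L$, gives $P^\gamma=uQ$. Let $\Delta_t=|m^\gamma_t-m^\alpha_t|$. By (8) and Pinsker's inequality,
$$\Delta_t\le\frac3{p_0}\Big(2\pi+L\Big(\int_0^t\Delta_r^2\,dr\Big)^{1/2}\Big).$$
Gronwall's lemma gives $\Delta_t\le c\pi$. The integrand of the stochastic exponential $u$ is bounded by $L\Delta_t$, so $\|u-1\|_{L^2(Q)}\le c\pi$. For $\ell$ large we also get $P^\gamma(T<\tau)\ge p_0/2$.

By (G) and (15), $\gamma$ is admissible and
$$J(\gamma)-E^QC[m^\alpha]=E^Q\big[(u-1)C[m^\gamma]\big]+E^Q\big[C[m^\gamma]-C[m^\alpha]\big]\le c\pi\sqrt\ell.$$
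Adding (14) gives $J(\gamma)-J(\alpha)\le(c\sqrt\ell-\kappa\ell)\pi$. Fix $\ell$ so large that the bracket is negative.

Conditional Cauchy–Schwarz and (15) give $V^\gamma\le K_0:=\sqrt2\,e^{9L^2T/2}\ell$. If $\pi>0$, then $\gamma$ is as required. If $\pi=0$, then $V^\alpha\le\ell\le K_0$. ∎

**Proof of part 1.** If $\alpha$ is optimal, Lemma 4 shows that $V^\alpha$ is bounded. As in (15), $\Xi^\alpha\in L^2(P^\alpha)$. Also $\int\beta_t(\alpha_t,m_t^\alpha)\,dW^\alpha$ is BMO under $P^\alpha$. Applying (K2) to the change from $P^\alpha$ to $P$ shows that $\alpha$ is BMO.

**Proof of part 2.** Necessity is clear. For sufficiency we combine convex combinations of densities, as in [CTZ, §5.1], with the Filippov–Cesari closure argument.

By (G), the given minimizing sequence has bounded energy and $\inf J$ is finite. By Lemma 4 we may assume $V^{\alpha^n}\le K_0$ and $P^{\alpha^n}(T<\tau)\ge p_1>0$. Let $D^n=\mathcal E(\int b^n\,dW)$ be the density processes with respect to $P$, and let $m^n=m^{\alpha^n}$.

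*The limit measure.* The relative entropies are bounded, so along a subsequence $D^n_T\to D_T$ weakly in $L^1(P)$. Put $Q=D_TP$ and $m_t=m_t(Q)$. Then $Q(T<\tau)\ge p_1$, and $m^n_t\to m_t$ in the sense of (F) for every $t$.

By Mazur's lemma, finite convex combinations $\bar D^n=\sum_{j\ge n}\lambda_{nj}D^j$ satisfy $\bar D^n_T\to D_T$ in $L^1$. Applying (K1) under $P^{\alpha^n}$ gives $\sup_nE^P[(D^n_T)^{-r}]<\infty$ for some $r>0$. Convexity and Fatou's lemma then give $D_T>0$. So the density process of $Q$ has the form $D=\mathcal E(\int b\,dW)$.

*The limit cost.* Put
$$w^{nj}_t=\frac{\lambda_{nj}D^j_t}{\bar D^n_t},\qquad\bar b^n_t=\sum_jw_t^{nj}b_t^j,\qquad\bar f^n_t=\sum_jw^{nj}_tf_t(\alpha^j_t,m^j_t).$$
By Doob's inequality, $\bar D^n\to D$ uniformly in probability. Hence $\langle\bar D^n-D\rangle_T=\int|\bar D^n\bar b^n-Db|^2dt\to0$ in probability. Along a subsequence, $\bar D^n\to D$ and $\bar b^n\to b$ almost everywhere. In particular $b=0$ after $\tau$.

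Let $\bar f=\liminf_n\bar f^n$. Since $\bar f^n\ge-M(p_1)$, Fatou's lemma gives
$$E^Q\int_0^T\bar f\,dt\le\liminf_n\sum_j\lambda_{nj}E^{\alpha^j}\int_0^Tf_t(\alpha^j_t,m^j_t)\,dt.$$
For the bounded terminal costs,
$$\liminf_jE^{\alpha^j}g(m^j_T)\ge\sup_iE^Q\inf_{j\ge i}g(m^j_T)\ge E^Qg(m_T).$$
Therefore $E^Q[\int_0^T\bar f\,dt+g(m_T)]\le\inf J$.

*The limit control.* Fix $(t,\omega)$ with $t<\tau$, $\bar f_t<\infty$ and $\bar b^n_t\to b_t$. Take a subsequence along which $\bar f^n_t\to\bar f_t$. By coercivity, the probability measures $\sum_jw^{nj}_t\delta_{(\alpha^j_t,j)}$ on $A\times(\mathbb N\cup\{\infty\})$ have bounded second moments in $a$. A further subsequence converges weakly to some $\nu\otimes\delta_\infty$. By (F) and the linear growth of $\beta$,
$$b_t=\int\beta_t(a,m_t)\,\nu(da),\qquad\bar f_t\ge\int f_t(a,m_t)\,\nu(da).$$
A convex subset of $\mathbb R^{d+1}$ contains the mean of any integrable random vector with values in it. So some $a\in A$ satisfies $\beta_t(a,m_t)=b_t$ and $f_t(a,m_t)\le\bar f_t$.

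A measurable selection $\alpha$ of such actions has $P^\alpha=Q$. It is admissible by (G), and $J(\alpha)\le\inf J$. ∎

## 7. Proof of Theorem C

Put $p_t=P^\alpha(t<\tau)$, $e_t=E^\alpha[|\alpha_t|^2\mid t<\tau]$ and
$$y_t=E^\alpha[\zeta(X_{t\wedge\tau})^2]=E^\alpha[1_{t<\tau}\zeta(X_t)^2].$$
Itô's formula gives, for almost every $t$,
$$y'_t=E^\alpha\Big[1_{t<\tau}\Big(|\sigma^\top\nabla\zeta|^2+\zeta\operatorname{tr}(\sigma\sigma^\top\nabla^2\zeta)+2\zeta\,\nabla\zeta\cdot\sigma\beta\Big)\Big].$$
On $\mathcal D$ we have $|\sigma^\top\nabla\zeta|^2\ge c_0-c\zeta$ for some $c_0>0$. By the Cauchy–Schwarz and Young inequalities, with $c$ changing from term to term,
$$y'_t\ge c_0p_t-cE^\alpha\big[1_{t<\tau}\zeta(X_t)(1+|\alpha_t|)\big]\ge c_0p_t-c\sqrt{y_tp_t(1+e_t)}\ge-c(1+e_t)\,y_t.$$
Hence
$$\|\zeta\|_\infty^2\,p_T\ge y_T\ge E[\zeta(\xi)^2]\exp\Big(-c\int_0^T(1+e_t)\,dt\Big).$$
This proves (3).

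The data $f=\check f/p$ and $g=\check g/p$ satisfy (F), and they satisfy (G) with $M(p)=c/p^2$. The control $0$ is admissible by Lemma 2. Moreover $J(\alpha)\ge\kappa\int_0^Te_t\,dt-c$. By (3), the survival probabilities are bounded below along every minimizing sequence, and Theorem B applies. ∎

## 8. Two examples

**Example 1: the continuity in (D) cannot be weakened to continuity in $L^2$.** Take $X=W$, $\mathcal D=\mathbb R$, $A=[-1,1]$ and $\beta=a$. Let
$$f=-\frac{a^2}{6+18T},\qquad g(\mu)=E^P\Big[F\Big(\frac{d\mu}{dP}\Big)\Big],\qquad F(x)=\sqrt{1+(x-1)^2}-1.$$
This is a divergence cost of the kind considered in [CTZ, §3.3.3], defined for $\mu\ll P$. Its derivative is $F'(d\mu/dP)$, centred. The derivative is bounded and continuous as a map into $L^2(P)$, but it is not continuous at fixed $\tilde x$.

Let $D$ be the density process of $P^\alpha$. Let $\rho$ be its exit time from $(\frac12,\frac32)$, capped at $T$. Put
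$$v=E^P(D_\rho-1)^2=E^P\int_0^\rho D^2\alpha^2\,dt.$$
Then $v\ge\frac12E^\alpha\int_0^\rho\alpha^2dt$ and $v\ge\frac14P(\rho<T)\ge\frac16P^\alpha(\rho<T)$. Hence $E^\alpha\int_0^T\alpha^2dt\le(2+6T)v$. Jensen's inequality gives $g(P^\alpha)\ge E^PF(D_\rho)\ge v/3$. Thus $J(\alpha)\ge0=J(0)$.

At the optimal control $\alpha=0$ the derivative of $g$ vanishes, so $Z=0$. This control strictly *maximizes* the Hamiltonian.

**Example 2: a non-BMO solution of the optimality system.** Take $X=W$, $\mathcal D=\mathbb R^2$, $A=\mathbb R$, $\beta=(a,0)$, $f=a^2/2$ and $g=0$. Assumptions 2.2, 2.4 and 2.9 of [CTZ] hold, and $0$ is the unique optimal control. The system (1)–(2) reads
$$dY=-\tfrac12\alpha^2dt+Z\,dW^\alpha,\qquad Y_T=0,\qquad\alpha=-Z^1.\tag{16}$$

Let $s_t=(T-t)^{-1/2}$. Starting from $R_0=3$, solve
$$dR_t=\frac{s_t^2}{2R_t}\,dt+Z_t\,dW_t,\qquad Z_t=s_t\big(R_t^{-1/2},\ (1-1/R_t)^{1/2}\big)$$
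up to the first time $S$ at which $R=2$. After $S$, set $R=2$ and $Z=0$. Since $|Z_t|=s_t$ before $S$, the process $R$ is a two-dimensional Bessel process in the clock $\int_0^ts_r^2dr$. This clock diverges at $T$, so $S<T$ almost surely.

Put $Y=R-2$, $\alpha=-Z^1$ and $D=\mathcal E(\int\alpha\,dW^1)$. Then $D_T>0$. For $t<T$, the control is bounded on $[0,t]$, so $Q_t=D_tP$ is a probability. Under $Q_t$, the drift of $R$ before $S\wedge t$ is $-s^2/(2R)\le0$. Hence $Q_t(S>t)$ is at most the probability that a Brownian motion stays above $-1$ until time $\int_0^ts_r^2dr$. Therefore
$$E^PD_T\ge E^P[D_t1_{S\le t}]=Q_t(S\le t)\to1\qquad(t\uparrow T).$$
So $P^\alpha=D_TP$ is a probability equivalent to $P$, and (16) holds.

Under $P^\alpha$, Itô's formula shows that $R^2$ is a nonnegative local martingale. Thus $P^\alpha(\sup R\ge x)\le9/x^2$, and $\sup Y$ is integrable. The process $Y+\frac12\int\alpha^2dt$ is also a nonnegative local martingale, so $E^\alpha\int_0^T\alpha^2dt<\infty$. Hence $\alpha$ is admissible, and $\int Z\,dW^\alpha$ has an integrable supremum and is a true martingale.

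It follows that $V^\alpha=2Y$ and $J(\alpha)=Y_0=1$. So $\alpha$ solves the optimality system but is not optimal. Since $Y$ is unbounded, (K2) shows that $\alpha$ is not BMO. The BMO assumption, which Theorem A removes from the necessary condition, therefore cannot be removed from the sufficient condition [CTZ, Theorem 2.10].

## References

* [ALL] Y. Achdou, M. Laurière, P.-L. Lions, *Optimal control of conditioned processes with feedback controls*, arXiv:1912.08738.
* [BLM] R. Buckdahn, J. Li, J. Ma, *A stochastic maximum principle for general mean-field systems*, Appl. Math. Optim. 74 (2016).
* [CL] R. Carmona, D. Lacker, *Mimicking and conditional control with hard killing*, arXiv:2409.10650.
* [CTZ] R. Carmona, L. Tangpi, K. Zhang, *Conditional McKean–Vlasov control*, arXiv:2510.06543.
* [EL] I. Ekeland, G. Lebourg, *Generic Fréchet-differentiability and perturbed optimization problems in Banach spaces*, Trans. Amer. Math. Soc. 224 (1976).
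* [HT] C. Hernández, L. Tangpi, *Optimal transportation under McKean–Vlasov dynamics*, arXiv:2610.17626.
* [HöS] F. Höfer, H. M. Soner, *Optimal control and potential games in the mean field*, arXiv:2408.00733.
* [HoS] U. Horst, T. Sato, *Mean-field games with unbounded controls: a weak formulation approach to global solutions*, arXiv:2603.05624.
* [JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, Springer.
* [K] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.
* [OP] D. Ouyang, H. Pham, *Global well-posedness for McKean–Vlasov control with discrete path dependence and convex law penalties*, arXiv:2611.41365.
* [SS] J. B. Spille, W. Stannat, *A novel approach to Peng's maximum principle for McKean–Vlasov stochastic differential equations*, arXiv:2602.12006.
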